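\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Weighted automata without copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A copyless cost register automaton reads a word once and combines the contents of its registers by sums and products, without using any content twice. Over a field, these machines compute a proper subclass of the functions of weighted automata. Mazowiecki, Puch and Smertnig recently gave a pumping condition that is necessary for membership in this subclass.

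We give a necessary and sufficient condition and show that it is decidable. Given any weighted automaton over $\Q$, over a number field or over $\overline{\Q}$, one can decide whether it is equivalent to a copyless automaton, and build one if so. The condition has two parts: certain pumped factors must commute, and certain ratios of pumped values must have no denominator.
\end{abstract}

\section{Introduction}

A weighted automaton over a field evaluates a word by multiplying matrices, one for each letter. The resulting functions, called \emph{rational series}, have minimal representations and a decidable equivalence problem \cite{BR}. One may also view a weighted automaton as a program that keeps a vector in its registers and applies a linear map at each letter. This program is free to use the same value several times in one step. We ask when such duplication can be avoided.

\paragraph{Copyless register automata.}
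\emph{Cost register automata} \cite{Alur} are deterministic automata whose transitions update registers by arithmetic expressions. They are \emph{copyless} if each register is used at most once per transition. Since registers may be multiplied together, copyless automata are not a syntactic fragment of weighted automata. They nevertheless compute rational series, and they do not compute all of them \cite{MR,MPS}. The border is delicate.

\begin{example}\label{ex:intro}
Consider inputs $a^{n_1}b\cdots a^{n_m}b$. The function $\sum_i n_i^2$ is copyless: count the current block in two registers $y,y'$, and on $b$ do $x\leftarrow x+yy'$ and reset $y,y'$. The update $x\leftarrow xy+1$ similarly gives $1+n_m+n_mn_{m-1}+\dots+n_m\cdots n_1$. However, the mirror function $1+n_1+n_1n_2+\dots+n_1\cdots n_m$ is not copyless (Example~\ref{ex:mirror}).
\end{example}

\paragraph{Class membership problems.}
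Several restrictions of weighted automata over number fields have a decidable membership problem. This is so for determinism and unambiguity \cite{BS,JMP}, for the number of registers when updates are linear \cite{BLR}, and for finite and polynomial ambiguity when the matrices are invertible \cite{PS}. For string transducers, removability of copies is decidable, and is a matter of output size \cite{FR}.

Less was known for copyless automata over a field. On a one-letter alphabet and over $\Q$, they compute the linear recurrence sequences whose characteristic roots are roots of rationals \cite{BFLM}. On larger alphabets, the closest work is that of Mazowiecki, Puch and Smertnig \cite{MPS}. They prove a necessary pumping condition, and use it to show that copyless and polynomially ambiguous automata are incomparable. To our knowledge, neither a characterization nor a decision procedure was known beyond one letter.

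\paragraph{Contributions.}
We solve this membership problem over every number field and over $\overline{\Q}$, with no assumption on the alphabet, the ambiguity or the matrices (Theorem~\ref{thm:membership}). The algorithm rests on a characterization of the copyless series, which we call \emph{tameness} (Theorem~\ref{thm:char}).

We follow the method that Dou\'eneau-Tabot \cite{DT21,DT22} devised to compare pebble and blind transducers with unary output. There, pumping shows that a function of the small class has a symmetry: exchanging two iterated factors does not affect the production. Conversely, the input is given a factorization of bounded height, and symmetry lets a simpler machine evaluate each iterated node. In our setting, symmetry becomes the commutativity of a unipotent group.

Two changes to this method are needed. First, no finite monoid controls an arbitrary weighted automaton, so we factorize according to the rank of matrices, as is done in computations of Zariski closures \cite{HOPW,BS}. Second, symmetry only yields a machine that performs divisions. The second half of tameness says when these divisions can be removed, and most of the proof is devoted to removing them. The bookkeeping used there is reminiscent of symbolic summation \cite{Karr}. Algebraic properties of matrix groups were used in \cite{PS} to characterize ambiguity.

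\paragraph{Outline.}
Section~\ref{sec:prelim} defines the machines and the pumping patterns. Section~\ref{sec:look} shows that copyless automata can be given a regular look-ahead. Section~\ref{sec:main} states the characterization, derives the algorithm, and reduces the characterization to two lemmas. The longer proofs are given in full in the appendices.

\section{Preliminaries}\label{sec:prelim}

We let $\Omega=\overline{\Q}$, and $K$ is either a number field or $\Omega$. Varieties are identified with their sets of $\Omega$-points, and topological terms refer to the Zariski topology. We write $\Af$ for the affine line and $\Gm$ for the multiplicative group. A variety \emph{dominates} another, along a given map, if its image is dense.

\paragraph{Weighted automata.}
A \emph{weighted automaton} consists of a morphism $\mu:A^*\to K^{d\times d}$, a row vector $I$ and a column vector $F$. It computes the rational series $f(w)=I\mu(w)F$. We use the following facts \cite{BR}. Rational series are closed under sum and pointwise product. Equivalence is decidable, and a minimal automaton is computable. In a minimal automaton, each entry of $\mu(w)$ is a fixed linear combination of values $f(uwu')$.

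\paragraph{Copyless automata.}
An \emph{expression} is built from registers and constants of $K$ by $+$ and $\times$. An \emph{update} assigns an expression to each register. It is \emph{copyless} if each register occurs at most once in all these expressions together.

\begin{definition}
A \emph{copyless automaton} is a complete deterministic automaton with finitely many registers and their initial values. Each transition carries a copyless update. Each state carries an output expression, in which each register occurs at most once. The function $A^*\to K$ that it computes is called \emph{copyless}.
\end{definition}

Running machines side by side shows that copyless functions are closed under sum and product. They include the characteristic functions of regular languages. They are effectively rational series \cite{MR}, because a copyless update sends each product of distinct registers to a linear combination of such products.

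\paragraph{Algebraic groups.}
We use standard facts from \cite{Borel}. The closure of a subsemigroup of $\GL_r(K)$ is an algebraic group $G$ defined over $K$. Its identity component is written $G^\circ$. We let $\Aff$ be the group of maps $x\mapsto xg+h$ with $g\neq0$, composed from left to right:
\[ (g,h)(g',h')=(gg',\,hg'+h'). \]
A group is \emph{elementary} if it is isomorphic over $K$ to $\Gm^s\times\Af^l$ with the law
\begin{equation}\label{eq:elem}
(t,h)(t',h')=\bigl(tt',\ (h_j\chi_j(t')+h'_j)_{1\le j\le l}\bigr)
\end{equation}
for some Laurent monomials $\chi_j$. A connected $K$-subgroup of $\GL_r$ is elementary if and only if it is triangularizable over $K$ and its unipotent elements commute. Connected $K$-subgroups of elementary groups are elementary, and so are their images by $K$-morphisms.

An \emph{affine quotient} of $G$ is a $K$-morphism $\theta:G\to\Aff$ whose image contains a translation $(1,h)$ with $h\ne0$. In \eqref{eq:elem}, each $\theta_j(t,h):=(\chi_j(t),h_j)$ is an affine quotient.

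\paragraph{Patterns.}
A \emph{pattern} is a family of words $x(n)=u_0y_1^{n_1}u_1\cdots y_c^{n_c}u_c$, with $c\ge0$. If $g$ is a rational series and the $n_i$ are large, then $g(x(n))$ is a sum of terms $P(n)\lambda_1^{n_1}\cdots\lambda_c^{n_c}$, with $P$ a polynomial. We identify the $\lambda_i$ that differ by a root of unity. This gives an element $g(x)$ of the group algebra
\[ \E=\Omega[n_1,\dots,n_c]\bigl[(\Omega^\times/\text{roots of unity})^c\bigr], \]
the ring of \emph{exponential polynomials}. The map $g\mapsto g(x)$ is a ring morphism. Moreover, $g(x)=0$ if and only if $g(x(n))=0$ whenever the $n_i$ are positive multiples of a sufficiently divisible $N$. We always let $n$ range over such tuples. A regular language $L$ then contains all the $x(n)$ or none. In the first case we say that $x$ is \emph{in} $L$.

Finitely many elements of $\E$ always lie in a subring $\Omega[n][\Lambda]$, where the group $\Lambda$ is finitely generated, hence free. This is a Laurent polynomial ring, and $\E$ is a free module over it. So $\E$ is a domain, and divisibility can be tested in such a subring. Since $\Omega^\times$ is divisible, every $\Omega$-algebra morphism from the subring to $\Omega$ extends to $\E$.

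Let $\varphi$ be a tuple of rational series. The \emph{range} of $x$ under $\varphi$ is the set of points $\xi(\varphi(x))$, where $\xi:\E\to\Omega$ is any $\Omega$-algebra morphism. It is constructible. Its closure is irreducible and equals the closure of the values $\varphi(x(n))$. When we concatenate patterns we keep their parameters distinct, so $\xi$ can be chosen independently on each of them.

\section{From look-ahead to determinism}\label{sec:look}

Our machines will work on a factorized version of their input. We first show that the factorization need not be provided. Recall that a \emph{rational function} from words to words is one computed by an unambiguous one-way transducer. Every rational relation contains a rational function with the same domain \cite{Eilenberg}.

\begin{proposition}\label{prop:look}
If $g$ is copyless and $t$ is a rational function from words to words, then $g\circ t$, extended by $0$ outside the domain of $t$, is copyless.
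\end{proposition}

\begin{proof}[Proof idea]
As for string transducers \cite{AFT}, we store the tree of surviving runs, with an update on each edge. Composing two stored updates duplicates some data. However, these data only move towards the root, so a bounded stock of copies suffices. See Appendix~\ref{app:look}.
\end{proof}

Mazowiecki and Riveros \cite{MR} eliminate look-ahead when sums and products alternate a bounded number of times. We need unbounded alternation, because of the following construction.

\begin{lemma}\label{lem:horner}
Consider words $\#_{\tau_1}w_1\cdots\#_{\tau_m}w_m$, where the $\#_\tau$ are finitely many separators. For each pair $(\tau,\tau')$, let $g_{\tau\tau'}(w,w')$ and $h_{\tau\tau'}(w,w')$ be polynomials in copyless functions of $w$ and copyless functions of $w'$. Start from a constant $x$, and for $i=1,\dots,m-1$ perform
\[ x\leftarrow x\cdot g_{\tau_i\tau_{i+1}}(w_i,w_{i+1})+h_{\tau_i\tau_{i+1}}(w_i,w_{i+1}). \]
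The final value of $x$ is a copyless function.
\end{lemma}

\begin{proof}
On each block, run a fresh machine for each occurrence of a function in these polynomials. Keep the results until the end of the next block. Each result is then used at most once.
\end{proof}

\section{Deciding if a weighted automaton is copyless}\label{sec:main}

\begin{theorem}[Membership]\label{thm:membership}
Given a weighted automaton over $K$, one can decide whether it is equivalent to a copyless automaton over $K$. If it is, one can build such an automaton.
\end{theorem}

Fix a rational series $f$ and a minimal automaton $(I,\mu,F)$ for it. Let $z$ be a word such that $\mu(z)$ has rank $r\geq1$. Write $\mu(z)=\kappa\iota$, with $\kappa\in K^{d\times r}$ and $\iota\in K^{r\times d}$, and put
\[ [x]_z:=\iota\,\mu(x)\,\kappa\in K^{r\times r}. \]
This is the matrix of $\mu(xz)$ acting on the row space of $\mu(z)$. We have $[xzy]_z=[x]_z[y]_z$. If some $[x]_z$ is invertible, the \emph{local group} $G_z$ is the closure in $\GL_r$ of all the invertible matrices $[x]_z$. Up to conjugacy, it does not depend on $\kappa$ and $\iota$. For a pattern $x$, the matrix $[x]_z$ has its entries in $\E$.

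\begin{definition}\label{def:tame}
The series $f$ is \emph{tame} if every local group $G_z$ satisfies:
\begin{itemize}
\item[(T1)] $G_z^\circ$ is elementary;
\item[(T2)] for each affine quotient $\theta$ of $G_z^\circ$, and each pattern $x$ such that $[x]_z\in G_z^\circ(\operatorname{Frac}\E)$, both entries of $\theta([x]_z)$ belong to $\E$.
\end{itemize}
\end{definition}

Intuitively, (T1) says that between occurrences of $z$ the automaton behaves like independent registers updated by $x\leftarrow xg+h$. Condition (T2) says that $g$ and $h$ can be obtained without division. It is not automatic, since $\theta$ may involve the inverse of the determinant.

\begin{theorem}[Characterization]\label{thm:char}
A rational series is copyless if and only if it is tame.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:membership} from Theorem~\ref{thm:char}]
We run two searches in parallel. The first enumerates copyless automata and tests each one for equivalence with $f$.

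The second looks for a violation of tameness. The closure of a finitely generated semigroup of matrices with algebraic entries is computable \cite{HOPW}. From the closure of $\mu(A^*)$, elimination theory gives $G_z$, $G_z^\circ$ and its Lie algebra, for any $z$. Condition (T1) holds if and only if this Lie algebra is triangularizable over $K$ and its nilpotent elements commute. This is decidable by linear algebra.

For (T2), we enumerate patterns $x$ and pairs $\theta$ of regular functions on $G_z^\circ$. Being an affine quotient is a first-order property over $\Omega$, hence decidable. The multiplicative relations between finitely many algebraic numbers are computable \cite{Ge}. So we can write $[x]_z$ over an explicit Laurent polynomial subring of $\E$. There we test whether it lies in $G_z^\circ$, and whether $\theta([x]_z)$ has a denominator.

By Theorem~\ref{thm:char}, exactly one search succeeds.
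\end{proof}

\begin{example}
Let $f(w)$ count the pairs $i<j$ with $w[i]=a$ and $w[j]=b$. This extends the function \textsf{triangular-sum} of \cite{DT21}. Here $G_\varepsilon$ is the group of $3\times3$ unitriangular matrices. It is not commutative, so (T1) fails.
\end{example}

\begin{example}\label{ex:mirror}
The function $1+n_1+n_1n_2+\cdots$ of Example~\ref{ex:intro} has a minimal automaton of dimension $3$. It starts from $(p,q,s)=(1,0,1)$ and outputs $s$. The letter $a$ maps $(p,q,s)$ to $(p,q+p,s)$, and $b$ maps it to $(q,0,s+q)$. We get
\[
[a^n]_b=\begin{pmatrix}n&n\\0&1\end{pmatrix},\qquad
G_b=\left\{\begin{pmatrix}g&h\\0&1\end{pmatrix}: g\ne0\right\}.
\]
This group is elementary, and $\theta=(1/g,\,h/g)$ is an affine quotient. As $\theta([a^n]_b)=(1/n,1)$, condition (T2) fails.
\end{example}

For series of polynomial growth, only a symmetry condition remains. This case includes the functions of pebble transducers with unary output \cite{DT21}.

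\begin{corollary}
Let $f:A^*\to\Z$ be a rational series with $|f(w)|$ bounded by a polynomial in $|w|$. Then $f$ is copyless over $\Q$ if and only if every $G_z^\circ$ is commutative.
\end{corollary}

\begin{proof}
For such a series, the nonzero eigenvalues of the matrices $\mu(w)$ are roots of unity \cite{CDL}. They have degree at most $d$, so their orders divide some $N$. Hence $g^N$ is unipotent for all $g\in G_z$. The $N$-th powers are dense in $G_z^\circ$, so this group is unipotent. Thus (T1) amounts to commutativity. In (T2) we have $\det[x]_z=1$, so no denominator appears.
\end{proof}

One direction of Theorem~\ref{thm:char} is proved by pumping, in Appendix~\ref{app:nec}. Along an idempotent factor, a register of a copyless automaton is either overwritten or subjected to an affine map.

\begin{lemma}\label{lem:nec}
If $f$ is copyless, then it is tame.
\end{lemma}

The next two subsections prove the converse.

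\subsection{Charts}

We shall cover $A^*$ by regular languages on which $\mu$ is a polynomial in copyless coordinates. We also need these coordinates to be independent, so that a denominator can be detected by a pattern.

A \emph{model space} is a variety $V=\Af^a\times\Gm^b$. Its ring $K[V]$ has unique factorization, and its units are the nonzero constants times the monomials in the last $b$ coordinates. A \emph{divisor} is an irreducible closed hypersurface, over $\Omega$.

We allow words to contain extra letters, used as separators. The \emph{content} of a word is obtained by erasing them, and $\mu$ ignores them.

\begin{definition}\label{def:chart}
A \emph{$k$-chart} consists of a regular language $L$, model spaces with $K$-morphisms $V^k\to\dots\to V^0$, maps $\varphi^j:L\to V^j(K)$ compatible with these morphisms, and a matrix $\rho$ over $K[V^0]$. We call $j$ the \emph{level}. We require the following.
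\begin{itemize}
\item[(C1)] For $p\in K[V^j]$, the function $p\circ\varphi^j$ is the restriction to $L$ of a copyless function.
\item[(C2)] $\mu=\rho\circ\varphi^0$ on $L$.
\item[(C3)] For each $j$, some pattern in $L$ is \emph{dense in $V^j$}, meaning that its range under $\varphi^j$ is dense.
\item[(C4)] For $j<k$, each divisor $D$ of $V^{j+1}$ dominates $V^j$ or is \emph{reached}. The latter means that some pattern in $L$ is dense in $V^{j+1}$ and its range contains a dense subset of $D$.
\end{itemize}
The \emph{rank} of the chart is the maximal rank of $\rho$ on $V^0$. Some charts \emph{cover} a set of words if each of these words is the content of a word in one of their languages.
\end{definition}

A single letter, or the empty word, forms a $k$-chart whose spaces are points. Several levels are needed because some divisors cannot be reached. For instance, when $x\leftarrow xg+h$ has just been performed with $g=0$, the value of $x$ is constrained. The next level gets around this by recording the value before the update. Denominators then disappear one level higher.

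\begin{lemma}\label{lem:poles}
Assume (C1), (C3) and (C4), and let $R\in K(V^j)$ with $j<k$. Suppose that $R(\varphi^j(x))\in\E$ for every pattern $x$ in $L$ that is dense in $V^j$. Then the pullback of $R$ to $V^{j+1}$ is regular.
\end{lemma}

\begin{proof}
By (C3), $V^{j+1}$ dominates $V^j$. Write the pullback as $p/q$, with $p,q$ coprime. Suppose that $q$ vanishes on a divisor $D$. As $q$ divides the pullback of a nonzero function on $V^j$, the divisor $D$ does not dominate $V^j$. So it is reached by a pattern $x$. In $\E$, the element $q(\varphi^{j+1}(x))$ divides $p(\varphi^{j+1}(x))$. Hence $p$ vanishes wherever $q$ does in the range of $x$. It therefore vanishes on $D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
Let $L_1,\dots,L_m$ be the languages of $k$-charts, and let $\#$ be a new letter. Then $L_1\#\cdots\#L_m$ is a $k$-chart, called their \emph{product}. Its spaces are the products of their spaces, and its matrix is $\rho_1\cdots\rho_m$.
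\end{lemma}

\begin{proof}
Condition (C1) follows from Proposition~\ref{prop:look}, and (C2) is clear. For (C3), concatenate dense patterns. The range of this concatenation contains a product of dense open sets.

Let $D$ be a divisor of the product. If $D$ dominates every factor, it meets this product of open sets, so it is reached. Otherwise $D$ is the preimage of a divisor of one factor, and it inherits (C4) from that divisor.
\end{proof}

\subsection{Factorizations by rank}

The following lemma plays the role of the idempotent nodes of a factorization forest \cite{Simon}. It is the only place where tameness is used.

\begin{lemma}\label{lem:iter}
Assume that $f$ is tame. Let $\Gamma$ be a finite strongly connected graph with at least one edge, whose vertices $\tau$ carry $(k+2)$-charts $L_\tau$ of rank $r\ge1$. Suppose that the product of the two charts of each edge has rank $r$. Then finitely many $k$-charts cover the contents of all words $w_1\cdots w_m$, where $w_i\in L_{\tau_i}$ and $\tau_1\cdots\tau_m$ is a path.
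\end{lemma}

\begin{proof}[Proof idea]
Up to its two ends, the matrix of a path is a product of elements of a local group. Each element is a rational function of two consecutive blocks. By (T1), this product amounts to running updates $x\leftarrow xg+h$. By (T2) and Lemma~\ref{lem:poles}, we can shift factors between neighbouring updates until every $g$ and $h$ is a polynomial. Lemma~\ref{lem:horner} then provides copyless coordinates. We keep an independent family of them, and remove the denominators at the two ends by Lemma~\ref{lem:poles}. See Appendix~\ref{app:iter}.
\end{proof}

\begin{lemma}\label{lem:rank}
Assume that $f$ is tame, and let $0\le r\le d$. For every $k$, there are two finite sets of $k$-charts, the \emph{atoms} and the \emph{tails}, with the following properties. All atoms have rank at most $r$. Every word of $A^*$ is a concatenation of zero or more words covered by atoms, followed by a word covered by a tail.
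\end{lemma}

\begin{proof}
We use downward induction on $r$. For $r=d$, the atoms are the letters and the only tail is the empty word.

Assume the statement for some $r\ge1$, and apply it with $k+2$. Form the graph on the atoms of rank $r$, with an edge $\tau\to\tau'$ when the product $\tau\tau'$ has rank $r$. A path crosses each strongly connected component at most once. By Lemmas~\ref{lem:iter} and~\ref{lem:product}, the words read along paths, including the empty path, are covered by a finite set $\mathcal P$ of $k$-charts.

The new atoms are the following products, for $P\in\mathcal P$:
\begin{itemize}
\item $P\tau$, where $\tau$ is an old atom of rank less than $r$;
\item $P\tau\tau'$, where $\tau,\tau'$ are old atoms of rank $r$ and $\tau\to\tau'$ is not an edge.
\end{itemize}
They have rank less than $r$. The new tails are the products of a chart of $\mathcal P$ and an old tail. To factorize a word, read its sequence of old atoms, and cut each time the current segment ceases to be a path.
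\end{proof}

We can now finish the proof of Theorem~\ref{thm:char}. Let $f$ be tame, and take $r=k=0$ in Lemma~\ref{lem:rank}. The morphism $\mu$ vanishes on atoms, so $f$ vanishes on the words not covered by a tail. The words covered by a given tail $L$ form a regular language. On this language, some rational function $t$ selects a word $t(w)\in L$ with content $w$, and
\[ f(w)=I\,\rho(\varphi^0(t(w)))\,F. \]
The right-hand side is copyless, by (C1) and Proposition~\ref{prop:look}. Summing over a regular partition of $A^*$ shows that $f$ is copyless.

\section{Conclusion and outlook}

Pumping and factorizations of bounded height suffice to decide whether copies can be removed from a weighted automaton. Our algorithm runs two searches and comes with no complexity bound. A bound on the size of the copyless automaton, or of a violation of tameness, would provide one. The proof also relies on subtraction and on characteristic zero. It says nothing about the same question over $\mathbb N$, over the tropical semirings, or in positive characteristic.

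\appendix

\section{Proof of Proposition~\ref{prop:look}}\label{app:look}

The product of a transducer for $t$ and an automaton for $g$ is an unambiguous automaton whose transitions carry copyless updates. We trim it. On a given prefix, distinct runs then end in distinct states.

\paragraph{The tree of runs.}
Arrange the runs on the current prefix in a tree, below an extra root, and contract the non-branching paths. This tree has bounded size. Each edge carries the composition of the updates along it. For an edge leaving the root, this includes the assignment of the initial values.

Reading a letter amounts to a bounded sequence of three operations: attach a leaf edge carrying a fixed update, delete a leaf edge, and merge an edge with its only child edge. Copyless updates are closed under composition, so it suffices to implement each operation without copies.

\paragraph{Storing an update.}
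An expression without registers is stored as its \emph{value}. Any other expression in which no register is repeated is stored in the form $aE+b$. Here $E$ is a register, or a sum or product of two expressions of the same form. We call $a$ and $b$ \emph{coefficients}. There are finitely many shapes of trees and of stored updates, and we keep them in the state. The values and coefficients are the \emph{data}.

To merge two edges, substitute the expressions of the parent into those of the child. Then normalize from the leaves upwards. Subexpressions without registers are evaluated, and the others are rewritten by
\begin{align*}
(aE+b)+c&=aE+(b+c), & (aE+b)c&=(ac)E+bc, & a'(aE+b)+b'&=(a'a)E+(a'b+b').
\end{align*}
In the last rule, $(a',b')$ always comes from the child. No rule duplicates $a$ or $b$. So the new data are expressions in the old data, and the following holds for some constant $C\geq1$.
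\begin{itemize}
\item A coefficient of the parent occurs at most once, and only in a new coefficient.
\item A value of the parent either occurs at most once, in a new value, or occurs at most $C$ times, in new coefficients only.
\item A datum of the child occurs at most $C$ times.
\end{itemize}
The output is a polynomial in the data of the accepting branch, or $0$ if there is none. We take $C$ large enough for each datum to occur at most $C$ times in it.

\paragraph{Counting copies.}
For an edge at depth $\delta\ge1$, keep $C^{2\delta}$ copies of each coefficient and $C^{2\delta+1}$ copies of each value. A merge at depth $\delta$ consumes at most $C^{2\delta}$ copies of a parent coefficient, $C^{2\delta+1}$ copies of a parent value, and $C^{2\delta+2}$ copies of a child datum. These copies are available. The edges below the child move up and discard their surplus. New edges carry constants, which can be written as often as needed. Hence all operations, and the output, are copyless. \qed

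\section{Proof of Lemma~\ref{lem:nec} -- copyless $\Rightarrow$ tame}\label{app:nec}

Fix a copyless automaton for $f$ and a local group $G=G_z$. Let $S$ be the set of words $xz$ with $[x]_z$ invertible, and put $\val{xz}=[x]_z$. Then $S$ is a semigroup, and $\val{\cdot}$ is a morphism with dense image in $G$. Since $\iota\mu(y)=\val{y}\iota$, the matrix $\val{y}$ is a linear function of $\mu(y)$.

\subsection{The local group comes from affine updates}

For a word $w$ and a state $q$, consider the state reached from $q$ and the composed update. This update defines a partial map on registers, which sends a register to the one in whose expression it occurs. Recording these states and maps for all $q$ gives a morphism $\eta$ into a finite monoid.

Choose $e\in S$ such that $\eta(e)$ is an idempotent of the minimal ideal of $\eta(S)$. Then $\eta(eSe)$ is a group with identity $\eta(e)$. Replacing $e$ by a power, we may assume that $\val{e}\in G^\circ$.

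Let $q$ be a state that $e$ maps to itself. The partial map of $e$ at $q$ is idempotent, so its image consists of its \emph{fixed} registers. Reading $e$ from $q$ gives every other register a value that does not depend on the configuration. Call a configuration \emph{stable} if its state is such a $q$ and its non-fixed registers hold these values. Reading $ee$ from any configuration leads to a stable one.

Let $S_1=\{ye: y\in S,\ \eta(y)=\eta(e)\}$, which is a semigroup. A word $y\in S_1$ maps a stable configuration to a stable one with the same state. The new expression of a fixed register contains that register once, and contains no other fixed register. So it acts by $x\mapsto xg_i(y)+h_i(y)$, where the index $i$ stands for the state and the register. The tuple $a(y)=(g_i(y),h_i(y))_i$ is multiplicative in $y$. Its entries are restrictions of rational series, as one sees by starting the register at $0$ and at $1$.

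By minimality, the entries of $\mu(eey)$ are fixed linear combinations of values $f(ueeyu')$. For $y\in S_1$, each of these is a polynomial in $a(y)$. Therefore $\val{y}=\Psi(a(y))$, for a polynomial map $\Psi$ over $K$.

Some $g_i$ may vanish on words of $S_1$. Since the $g_i$ are multiplicative, there is one word $y_0\in S_1$ on which all of these vanish. Put $S_2=S_1y_0$. On $S_2$, the corresponding pairs $(g_i,h_i)$ are constant, and we drop them. Now $a$ is a morphism from $S_2$ to a power of $\Aff$. Let $H$ be the closure of its image. By density, $\Psi$ is multiplicative on $H$. As it takes an invertible value, it is a morphism of groups $H\to G$.

For $y\in S$, choose $u\in eSe$, depending only on $\eta(y)$, such that $\eta(eyeu)=\eta(e)$. Then
\begin{equation}\label{eq:fix}
e\,y\,(euey_0)\in S_2 .
\end{equation}
So finitely many two-sided translates of $\Psi(H)$ cover $G$. It follows that $\Psi(H^\circ)=G^\circ$. The group $H^\circ$ is a connected $K$-subgroup of a power of $\Aff$, so it is elementary. This proves (T1).

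\subsection{Affine quotients have no denominator}

Let $\theta$ be an affine quotient of $G^\circ$, and write $\theta\circ\Psi=(g,h)$ on $H^\circ$. Let $U$ be the subgroup of translations in $H^\circ$. It is a linear subspace, and $H^\circ/U$ is a torus.

The restriction of $h$ to $U$ is a linear form. It is nonzero, since otherwise the image of $\theta$ would be a torus. Under conjugation, this form has weight $g$, and the coordinate $h_i$ has weight $g_i$. Representations of a torus are semisimple, so $h=\sum_i c_ih_i$ on $U$, where $i$ ranges over the nonempty set of indices with $g_i=g$ on $H^\circ$.

The pair $(g,\,h-\sum_ic_ih_i)$ is a morphism $H^\circ\to\Aff$ that is trivial on $U$. Its image is a torus, which fixes a point $c$ of the line. Hence
\[ g=g_i\ \text{ for some } i,\qquad h=\sum_ic_ih_i+c(1-g). \]
Thus $\theta\circ\Psi$ is a polynomial in the coordinates $g_i,h_i$ on $H^\circ$.

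Now let $x$ be a pattern with $[x]_z\in G^\circ(\operatorname{Frac}\E)$. The element $\eta(x(n))$ does not depend on $n$. By \eqref{eq:fix}, there is $u'\in S$ such that $y(n)=e\,x(n)z\,u'$ lies in $S_2$ whenever $\det[x(n)]_z\ne0$. So $a(y)$ has entries in $\E$ and belongs to $H(\operatorname{Frac}\E)$. It lies in a single component of $H$. Appending a suitable word of $S_2$ to $u'$, we may assume that this component is $H^\circ$.

We have $\Psi(a(y))=\val{e}[x]_z\val{u'}$, so $\val{u'}\in G^\circ$. Finally,
\[ \theta([x]_z)=\theta(\val{e})^{-1}\cdot\theta(\Psi(a(y)))\cdot\theta(\val{u'})^{-1}. \]
The outer factors are constant, and the middle one has entries in $\E$. This proves (T2). \qed

\section{Filling a group with a pattern}

\begin{lemma}\label{lem:fill}
Let $S$ be a semigroup of words, and let $a:S\to\GL_q(K)$ be a morphism whose entries are restrictions of rational series. Let $H$ be the closure of $a(S)$. Then some pattern $y_1^{n_1}\cdots y_c^{n_c}$, with $y_i\in S$, has range exactly $H^\circ$ under $a$.
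\end{lemma}

\begin{proof}
Let $y\in S$. By the Jordan decomposition, the range $H_y$ of $y^n$ is the image of a torus times $\Af$ under a morphism of groups. So it is a closed connected subgroup of $H$. It contains $a(y)^N$ as soon as $N$ annihilates the torsion of the group generated by the eigenvalues of $a(y)$. All entries lie in one number field, and the eigenvalues lie in extensions of bounded degree. Hence a single $N$ works for all $y$.

The subgroup $H'$ generated by a family of closed connected subgroups is closed and connected, and it is a finite product of members of the family \cite[Proposition~2.2]{Borel}. So $H'=H_{y_1}\cdots H_{y_c}$ for suitable $y_i$. By density, $H'$ contains the $N$-th power of every element of $H$. In characteristic zero, the $N$-th powers are dense in $H^\circ$. Thus $H'=H^\circ$.
\end{proof}

\section{Proof of Lemma~\ref{lem:iter} -- iterating charts}\label{app:iter}

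We write $V_\tau^j$ for the spaces of the chart at $\tau$, and $V_\tau$ for $V_\tau^1$. Functions of level $0$ are also viewed as functions of level $1$. By (C3), the words of $L_\tau$ are dense at every level. So identities between rational functions can be checked on words. Likewise, finitely many dense open conditions can be met by words, and we call such choices \emph{generic}.

A \emph{labelling} $b$ attaches to each edge $e:\tau\to\tau'$ a rational map $b_e(v,v')$ on $V_\tau\times V_{\tau'}$. For a path, $b(v_1,\dots,v_m)$ is the product of the labels of its edges. We omit the names of vertices when they are clear.

We shall replace $\Gamma$ several times by a finite strongly connected graph that maps onto $\Gamma$ and to which every path lifts. Vertices and edges inherit the data of their images. It suffices to prove the lemma for the new graph.

\subsection{Labels in a local group}

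Choose a vertex $o$ and a word $z\in L_o$. For each $\tau$, choose words $\alpha_\tau,\beta_\tau$ such that $z\alpha_\tau w\beta_\tau z$ is read along a closed path when $w\in L_\tau$. A product of matrices of rank at most $r$ has rank $r$ as soon as each pair of consecutive factors has. So, for generic choices, $\mu(z\alpha_\tau w\beta_\tau z)$ has rank $r$ for generic $w$. Put $G=G_z$ and $[\,\cdot\,]=[\,\cdot\,]_z$.

Factor $\rho_\tau=Y_\tau X_\tau$ over $K(V^0_\tau)$, with $Y_\tau$ of size $d\times r$ and $X_\tau$ of size $r\times d$. The matrix
\[ [\alpha_\tau w\beta_\tau]=\bigl(\iota\mu(\alpha_\tau)Y_\tau\bigr)\bigl(X_\tau\mu(\beta_\tau)\kappa\bigr) \]
is generically invertible. We adjust the factorization so that its second factor is the identity, and we call the first factor $C_\tau$. Let $b_e(v,v')=X_\tau(v)Y_{\tau'}(v')$, which is generically invertible. Along each path, with $v_i$ the coordinates of $w_i$,
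\begin{align}
\rho(v_1)\cdots\rho(v_m)&=Y(v_1)\,b(v_1,\dots,v_m)\,X(v_m),\label{eq:rho}\\
[\alpha\, w_1\cdots w_m\,\beta]&=C(v_1)\,b(v_1,\dots,v_m).\label{eq:loop}
\end{align}
The cases $m=1,2$ of \eqref{eq:loop} show that $C_\tau$ and $b_e$ are rational maps into $G$.

\paragraph{Changes of basis.}
Given rational maps $\sigma_\tau$ from $V_\tau$ to $G$, defined over $K$, we may replace $Y$, $X$ and $b_e$ by
\[ Y\sigma^{-1},\qquad \sigma X,\qquad \sigma_\tau(v)\,b_e(v,v')\,\sigma_{\tau'}(v')^{-1}. \]
This preserves \eqref{eq:rho}.

\paragraph{Unfolding.}
Suppose that each edge has a class in some group, and that the classes of the closed paths at $o$ lie in a finite subgroup. The \emph{unfolded} graph has as vertices the pairs $(\tau,\gamma)$, where $\gamma$ is the class of a path from $o$ to $\tau$. An edge of class $\delta$ leads from $(\tau,\gamma)$ to $(\tau',\gamma\delta)$. This graph is finite and strongly connected, and every path lifts to it.

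Each $b_e$ maps an irreducible variety into $G$, so it has a class in $G/G^\circ$. We unfold, and we change basis at $(\tau,\gamma)$ by a constant $\sigma\in G(K)$ of class $\gamma$. All labels now lie in $G^\circ$.

Every component of $G$ contains some $[u]$. For each new vertex, choose words $u,u'$ such that $\lambda:=[u]\,C\sigma^{-1}$ and $\lambda':=\sigma[u']$ lie in $G^\circ$. By \eqref{eq:loop}, along each path,
\[ \lambda(v_1)\,b(v_1,\dots,v_m)\,\lambda'=[uz\alpha\,w_1\cdots w_m\,\beta zu']. \]
By (T1), we identify $G^\circ$ with the group \eqref{eq:elem}, whose coordinates are $t$ and $h$. All the above maps have level $0$. We apply (T2) and Lemma~\ref{lem:poles} to the product of the charts of the path, and obtain:
\begin{equation}\label{eq:int}
\theta_j\bigl(\lambda(v_1)\,b(v_1,\dots,v_m)\,\lambda'(v_m)\bigr)\ \text{ has regular entries on } V_{\tau_1}\times\dots\times V_{\tau_m}.
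\end{equation}
This holds for every $j$ and every path, including $m=1$. It survives changes of basis in $G^\circ$, if we replace $\lambda$ by $\lambda\sigma^{-1}$ and $\lambda'$ by $\sigma\lambda'$.

\subsection{Removing denominators from the labels}

\paragraph{Multipliers.}
A prime of $K[V_\tau\times V_{\tau'}]$ is \emph{late} if it is not associated with an element of $K[V_\tau]$. Every component of the zero set of a late prime dominates $V_\tau$. In particular, a late prime does not vanish identically on $D\times V_{\tau'}$, for any divisor $D$. We fix representatives of the late primes, in $K[V_{\tau'}]$ when possible.

Factor each coordinate of $t(b_e)$ into a rational function of $v$, a constant, a unit monomial in $v'$, and powers of late primes. Let $\ell_e(v)\in\Gm^s$ collect the functions of $v$.

Now replace $\Gamma$ by its line graph, in which the vertex $e:\tau\to\tau'$ carries the chart of $\tau$. Then $\ell_e$ depends only on the source of the new edge. We can therefore change basis by $\sigma=(\ell^{-1},0)$. This moves $\ell$ to the preceding edge, where its primes are late. We obtain
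\begin{equation}\label{eq:normal}
t(b_e(v,v'))=c_e\cdot m_e(v')\cdot\prod_{p\in\Pi_e}p(v,v')^{\nu_p}.
\end{equation}
Here $c_e\in\Gm^s(K)$ is constant, $m_e$ is a vector of unit monomials with coefficient $1$, $\Pi_e$ is a finite set of late primes, and $\nu_p\in\Z^s$.

Each $p\in\Pi_e$ divides a nonzero function of level $0$. This function lives on the edge $e$, or else $p\in K[V_{\tau'}]$ and it lives on the next edge. In both cases:
\begin{equation}\label{eq:good}
\text{no component of }\{p=0\}\text{ dominates }V^0_\tau\times V^0_{\tau'}.
\end{equation}

Fix $j$, and consider a path with variables $v,v',v''$ and edges $e,e'$. Write $\theta_j(b_e)=(g,h)$ and $\theta_j(b_{e'})=(g',h')$. The first entry in \eqref{eq:int} is the product of a function of $v$, of $g$, of $g'$, and of a function of $v''$. A prime $p\in\Pi_e$ involves $v'$ but not $v''$, so it occurs in none of these four factors except $g$. Its exponent in $g$ is therefore nonnegative. Thus $g$ is regular, for every edge $e$.

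\paragraph{Translations.}
Change basis by $\sigma=(1,h(\lambda))$. This leaves \eqref{eq:normal} unchanged and makes the $h$-part of $\lambda$ zero. Keep the notation above for the new labels, and let $g^*$ be the first entry of $\theta_j(\lambda')$.

Subtract the second entries in \eqref{eq:int} for the paths $(v,v')$ and $(v')$. Do the same for $(v,v',v'')$ and $(v',v'')$. We find that
\[ h(v,v')\,g^*(v')\qquad\text{and}\qquad h(v,v')\,g'(v',v'')\,g^*(v'') \]
are both regular. By the first, a prime in the denominator of $h$ can be taken in the ring of the variable $v'$. Such a prime does not occur in $g^*(v'')$. It does not occur in $g'$ either, since the primes of $g'$ are late. This contradicts the regularity of the second function. So $h$ is regular, for every $j$ and every edge.

\subsection{Independent coordinates}

\paragraph{Units.}
Let $T_1\subseteq\Gm^s$ be the smallest closed subgroup containing the images of all the $m_e$, and the products of the $c_e$ along all closed paths. Let $T=T_1^\circ$, which is a split torus. It contains the image of each $m_e$, this image being a connected group.

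Unfold with the classes $c_eT$. Then change basis by constants of $\Gm^s(K)$, so that each $c_e$ lies in $T$. The properties of the previous subsection are preserved. The $N$-th power of an old closed path at $o$ lifts to a closed path, for $N=|T_1/T|$. Hence the group $T_1$ of the new graph contains the $N$-th powers of the old one, and so it equals $T$. The graph will not change any more.

\paragraph{A monoid of labels.}
Let $\Pi$ be the disjoint union of the $\Pi_e$. Put $\M_0=\Af^\Pi\times T\times\Af^l$, with the law
\[ (P,t,h)(P',t',h')=\Bigl(PP',\ tt',\ \bigl(h_j\,\chi_j(t'\textstyle\prod_p P_p'^{\,\nu_p})+h_j'\bigr)_j\Bigr). \]
We showed that the exponents of the $P'_p$ in this formula are nonnegative. So the law is polynomial, and $\M_0$ is a monoid. Its invertible elements are those with all $P_p\neq0$. On them, $\pi(P,t,h)=(t\prod_pP_p^{\nu_p},h)$ is a morphism to $G^\circ$.

Define a labelling $a$ in $\M_0$ as follows. On the edge $e$, take $P_p=p(v,v')$ for $p\in\Pi_e$ and $P_p=1$ otherwise. Take $t=c_em_e(v')$ and $h=h(b_e)$. Then $a_e$ is regular and generically invertible, and $b_e=\pi(a_e)$.

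We write a path of words as $\#_{\tau_1}w_1\cdots\#_{\tau_m}w_m$, with new separators. By Lemma~\ref{lem:horner}, the coordinates of its label are copyless functions. So are the inverses of its torus coordinates.

\paragraph{Loops.}
Fix a vertex and a generic word $z'$ in its chart, so that the labels of edges entering or leaving $z'$ are generically invertible. A \emph{loop} is a path of words from $z'$ to $z'$ whose label is invertible. With their first block omitted, loops form a semigroup of words on which $a$ is a morphism. Let $H$ be the closure of their labels.

We claim that $H$ projects onto $\Gm^\Pi\times T$. Consider a character $\psi(t)\prod_pP_p^{k_p}$ that is trivial on $H$. Take a closed path in which a given edge $e$ occurs away from both ends, with variables $v,v'$. Let all the inner blocks vary. As in the treatment of multipliers, a prime $p(v,v')$ of $\Pi_e$ occurs in no other label of this path. So $k_p=0$, for all $p$. Varying $v'$ alone then shows that $\psi$ is trivial on the image of $m_e$. It follows that $\psi$ is trivial on the products of the $c_e$ along closed paths. So $\psi$ is trivial on $T$, which proves the claim.

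The kernel of this projection is a linear subspace $U\subseteq\Af^l$, defined over $K$. Choose a set $J$ of coordinates such that $U\to\Af^J$ is bijective. Forgetting the other $h_j$ is a morphism of monoids
\[ \M_0\longrightarrow\M:=\Af^\Pi\times T\times\Af^J, \]
which we denote by a bar. It maps $H$ bijectively, hence isomorphically over $K$, onto the group $\M^\times$ of invertible elements. Note that $\M$ is a model space. We draw two consequences.

\begin{enumerate}
\item[(a)] By Lemma~\ref{lem:fill}, some pattern $y$ of loops has range exactly $\M^\times$ under $\bar a$.
\item[(b)] For any two vertices $\tau,\tau'$, there is a rational map $\Psi$ on $V_\tau\times\M\times V_{\tau'}$ such that, along every path from $\tau$ to $\tau'$,
\[ \rho(v_1)\cdots\rho(v_m)=\Psi\bigl(v_1,\ \bar a(v_1,\dots,v_m),\ v_m\bigr). \]
It is regular on $O\times\M^\times\times O'$, for some dense open sets $O$ and $O'$.
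\end{enumerate}

To see (b), complete the path into a loop by fixed generic words on both sides. The label of this loop is $a_{\rm in}(v_1)\,a(v_1,\dots,v_m)\,a_{\rm out}(v_m)$, where $a_{\rm in}$ and $a_{\rm out}$ are generically invertible. It lies in $H$, so it is a regular function of its image in $\M^\times$. We recover $a(v_1,\dots,v_m)$ from it, then apply $\pi$ and \eqref{eq:rho}.

\subsection{The new charts}

Paths with fewer than $2k+4$ blocks are covered by Lemma~\ref{lem:product}. For the others, fix the first $k+2$ vertices $\tau_1,\tau_2,\dots$ and the last $k+2$ vertices $\dots,\tau'_2,\tau'_1$. Let $L$ be the regular language of the paths of words with at least $2k+4$ blocks and with these vertices. We discard it if it is empty. For $1\le j\le k+2$, put
\[ W_j=V^{j}_{\tau_1}\times V^{j-1}_{\tau_2}\times\dots\times V^1_{\tau_j}\times\M\times V^1_{\tau'_j}\times\dots\times V^{j-1}_{\tau'_2}\times V^j_{\tau'_1}. \]
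A word of $L$ is mapped to the coordinates of its first $j$ and last $j$ blocks, at the levels shown, and to the label $\bar a(v_j,\dots,v_{m-j+1})$. We call the two blocks of level $1$ \emph{innermost}.

The morphism $W_{j+1}\to W_j$ forgets the innermost blocks and lowers the others by one level. It multiplies the element of $\M$ on each side by the label of the edge joining an innermost block to its outer neighbour. We call these two labels the \emph{links}.

We first show that $W_{k+2}\to\dots\to W_1$ satisfies (C1), (C3) and (C4). Condition (C1) follows from Proposition~\ref{prop:look} and Lemma~\ref{lem:horner}.

\paragraph{Dense patterns.}
We build a \emph{standard pattern} for $W_j$. In each of the $2j$ recorded blocks, put a pattern that is dense at the required level. Between the two innermost blocks, put generic words leading to $z'$, then the pattern $y$ of (a), then generic words again. We use at least one generic word on each side, and we respect the vertices prescribed by $L$.

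The recorded label has the form $a_1(v)\,\bar a(y)\,a_2(v')$, where $v,v'$ are the innermost blocks and $a_1,a_2$ are generically invertible. So the range contains a product of $\M^\times$ and of dense open subsets of the other factors. This proves (C3).

\paragraph{Divisors.}
Let $D$ be a divisor of $W_{j+1}$. If $D$ dominates every factor, then the standard pattern reaches it. Otherwise $D$ is the preimage of a divisor $D'$ of one factor. We shall use the following observation. If the blocks recorded in $W_j$ are generic on $D$, the element of $\M$ is unconstrained, and both links are generically invertible on $D$, then $D$ dominates $W_j$. There are five cases.

\begin{enumerate}
\item \emph{$D'\subseteq\M$ meets $\M^\times$.} The standard pattern reaches $D$.

\item \emph{$D'$ is $\{P_p=0\}$, with $p\in\Pi_e$.} Let $Z$ be a component of $\{p=0\}$. By \eqref{eq:good} and Lemma~\ref{lem:product}, some pattern for two blocks along $e$ reaches $Z$. Take a generic point $(v,v')$ of $Z$ in its range. The other primes of $\Pi_e$ do not vanish there. As $Z$ dominates the first factor, the label of an edge entering $v$ from a generic word is invertible. The projection of $Z$ to the second factor has codimension at most $1$. By lateness, the label of an edge from $v'$ to a generic word is therefore invertible too.

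Complete the two blocks by generic words into a path from $z'$ to $z'$, and insert this path before $y$ in the standard pattern. Its label is generically invertible, so the pattern remains dense. At the chosen point, its label $\zeta$ has $P_p=0$ and all other $P$-coordinates nonzero. The set $\zeta\M^\times$ consists of all elements with this property, and it is stable under multiplication by $\M^\times$ on both sides. So $D$ is reached.

\item \emph{$D'$ lies in a block that is not innermost.} If $D'$ is reached, put a pattern that reaches it in this block of the standard pattern. The recorded label does not depend on this block, so $D$ is reached. Otherwise $D'$ dominates the level below, and $D$ dominates $W_j$ by the observation.

\item \emph{$D'$ lies in the right innermost block.} This block is the source of the right link. By lateness, the link is generically invertible on $D$. So $D$ dominates $W_j$.

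\item \emph{$D'$ lies in the left innermost block.} This block is the target of the left link. If $D'$ dominates level $0$, then by \eqref{eq:good} no prime of the link vanishes identically on $D$. So $D$ dominates $W_j$. Otherwise $D'$ is reached, and we put a pattern that reaches it in this block. By lateness, the generic words that follow can be chosen so that $a_1$ is invertible on a dense subset of $D'$. So $D$ is reached.
\end{enumerate}
This proves (C4).

\paragraph{The matrix.}
The map $\Psi$ of (b) is a rational map on $W_1$. It has a common denominator $q$ that is a product of a function of $v_1$, a function of $v_m$, and powers of the $P_p$. Along each fixed path of vertices, $q$ is generically nonzero. Hence the polynomial identity
\[ q\cdot\rho(v_1)\cdots\rho(v_m)=(q\Psi)\bigl(v_1,\bar a(v_1,\dots,v_m),v_m\bigr) \]
holds along each path, and so on all words of $L$.

On a pattern $x$ that is dense in $W_1$, the value of $\Psi$ is therefore $\mu(x)$, whose entries lie in $\E$. By Lemma~\ref{lem:poles}, the pullback of $\Psi$ to $W_2$ is a regular matrix $\rho'$. Along each fixed path, $\rho'$ agrees with $\rho(v_1)\cdots\rho(v_m)$ wherever $q\ne0$, hence everywhere. So $\rho'$ computes $\mu$ on all of $L$.

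Thus $L$, with the spaces $W_{k+2}\to\dots\to W_2$ and the matrix $\rho'$, is a $k$-chart. There are finitely many choices of the first and last vertices, which completes the proof. \qed

\end{document}
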